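\documentclass[prb,aps,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\SN}{\Sigma_{\rm N}}
\newcommand{\Sb}{\bar\Sigma}

\begin{document}
\title{Does the random barrier model describe many ions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random barrier model (RBM) accounts for the conductivity spectra of many disordered solids, although it describes one particle moving between sites of equal energy. Two theorems are proved that connect it to many-ion hopping. With site exclusion, bounded site energies and short-range interactions, the spectrum agrees with that of the RBM at all frequencies, up to factors that do not depend on the barriers. With exclusion and random site energies alone, the agreement becomes exact in the limit of extreme barrier disorder, in two and three dimensions and at any filling. The two axes are then merely rescaled, by explicitly given factors. No mean-field approximation is made.
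\end{abstract}
\maketitle

\section{Introduction}

The ac conductivities of most ion-conducting glasses fall on nearly the same curve once both axes are rescaled. The standard explanation is the random barrier model (RBM). Its simulated spectra obey time-temperature superposition (TTS) and lose all memory of the barrier distribution when the jump rates cover many decades.\cite{dyr00,sch08} A glass, however, contains many ions that block one another, interact, and occupy sites of unequal depth. In their review, Dyre, Maass, Roling and Sidebottom\cite{dyr09} proposed the RBM as a reference model for real conductors and listed as unsettled whether its scaling survives these complications.

The evidence so far is numerical.\cite{por00,pas06,rol01} Most recently, Lohmann {\it et al.}\cite{loh26} mapped hopping with exclusion and random site energies onto a barrier model by factorizing the occupation numbers, as in the resistor network of Refs.~\onlinecite{mil60,amb71}. Their simulations give the same master curve for both models, but the dielectric strengths differ and the dc conductivities separate on cooling. The factorization is uncontrolled, and the correlations it omits can be important.\cite{ric77,aga14,shu19}

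Rigorous results have not reached this regime. For equal site energies and no interactions, the equations for the mean occupations close and exclusion is harmless.\cite{fag08} Otherwise they do not close in general. Positivity of the conductivity and hydrodynamic limits are then known,\cite{spo95,fag03,qua06} and so is a variational principle for lower bounds.\cite{sha26} But the available lower bounds deteriorate with the ratio of the fastest to the slowest jump rate, and this ratio diverges at extreme disorder. Chen's bound on the cost of moving a particle\cite{che17} allows arbitrary rates, but assumes equal site energies and no interactions.

This paper proves a comparison that is uniform in the barriers (Sec.~III) and an asymptotically exact reduction to the RBM (Sec.~IV). The latter appears to be the first for a model with both exclusion and site-energy disorder at arbitrary filling. The proofs are given in the appendices.

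\section{How to compare many ions with one?}

Let $\Lambda$ be a cube of side $L\ge2$ in the $d$-dimensional cubic lattice, with closed walls. Each site has an occupation number $\eta_x\in\{0,1\}$. Averages $\av{\cdot}$ refer to the equilibrium distribution $\mu\propto e^{-H}$, where
\begin{equation}
H=\sum_x\epsilon_x\eta_x+\sum_{\{x,y\}}J_{xy}\eta_x\eta_y .
\end{equation}
Here energies are in units of $k_BT$, and $\epsilon_x$ is counted from the chemical potential. An ion crosses the bond $e=xy$ to a vacant site $y$ at the rate $c_e\,r_{xy}(\eta)$. The factor $c_e=\exp(-\beta E_e)$ describes the barrier, and $r_{xy}$ ensures detailed balance. We assume that for some number $h$, which may be large,
\begin{equation}\label{h}
|\epsilon_x|+\sum_y|J_{xy}|\le h,\qquad e^{-h}\le r_{xy}\le e^{h}.
\end{equation}
This allows Metropolis rates and screened Coulomb interactions. The extreme disorder limit is $\beta\to\infty$ at fixed $h$, so the spread of the barriers dominates all other energies.

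Write $\eta^{xy}$ for $\eta$ with the contents of $x$ and $y$ exchanged. The Dirichlet form of the dynamics is
\begin{equation}
\cE(F)=\sum_ec_e\cE_e(F),\qquad
\cE_e(F)=\av{\eta_x(1-\eta_y)\,r_{xy}\,[F(\eta^{xy})-F(\eta)]^2}.
\end{equation}
Let $X_x$ be the coordinate of $x$ along the field and $P=\sum_xX_x\eta_x$. By the Kubo formula, the conductivity at Laplace frequency $s>0$ is $q^2/(k_BT|\Lambda|)$ times
\begin{equation}\label{var}
\Sigma(s)=\frac{s^2}{2}\int_0^\infty\!e^{-st}\av{\Delta P^2(t)}\,dt
=\int\!\frac{s\lambda}{s+\lambda}\,\nu(d\lambda)
=\min_F\big[\cE(F)+s\Var(P-F)\big].
\end{equation}
Here $\nu\ge0$ is the weight of $P$ on the relaxation modes of rate $\lambda$, and both equalities follow mode by mode. For the RBM with the same barriers and one independent particle per site, the corresponding quantity is
\begin{equation}
\Sigma_0(s)=\min_\phi\Big[\sum_ec_e(\nabla_e\phi)^2+s\sum_x(X_x-\phi_x)^2\Big],
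\qquad \nabla_e\phi=\phi_y-\phi_x .
\end{equation}

We write $\sigma$ and $\sigma_0$ for $\Sigma/|\Lambda|$ and $\Sigma_0/|\Lambda|$, averaged over the disorder (denoted $\E$) and over the $d$ field directions. The limit $L\to\infty$ is taken first, along any sequence for which both converge. The dc limit $s\to0$ is taken afterwards.

Equation (\ref{var}) extends analytically to $s=i\omega$. Inspecting the integrand gives
\begin{equation}\label{mod}
2^{-1/2}\,\Sigma(\omega)\le|\Sigma(i\omega)|\le2\,\Sigma(\omega),\qquad
\Sigma(1/t)\le\av{\Delta P^2(t)}/2t\le2\,\Sigma(1/t).
\end{equation}

\section{How much can interactions change the spectrum?}

Let $\chi_+$ be the largest eigenvalue of the covariance matrix of the $\eta_x$. It is bounded uniformly in $L$, for instance, when $\sup_x\sum_y|J_{xy}|<4$.\cite{fol82}

\medskip\noindent{\bf Theorem 1.} {\it There is a constant $C$, depending only on $d$ and $h$, such that for all $L$, all positive rates $c_e$ and all $s>0$,
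\begin{equation}\label{thm1}
C^{-1}\,\Sigma_0(s)\le\Sigma(s)\le C(1+\chi_+)\,\Sigma_0(s),
\end{equation}
where $\Sigma$ and $\Sigma_0$ are summed over the $d$ field directions.}
\medskip

The barriers are arbitrary and may be spatially correlated. By Eq.~(\ref{mod}), the same comparison holds for the modulus of the complex conductivity and for the collective mean-square displacement. For bounded $\chi_+$, the interactions therefore change neither the exponential dependence of $\sigma_{dc}$ on $\beta$ nor any power of $\beta$ in its prefactor.

The upper bound follows by inserting $F=\sum_x\phi_x\eta_x$ into Eq.~(\ref{var}). For the lower bound, an arbitrary many-ion function $F$ must be turned into a single-particle potential. We do this by adding a test ion, in the spirit of Widom's method.\cite{wid63}

Rank the bonds by $c_e$, breaking ties in a fixed way. Starting from $x_1=x$, let $x_{k+1}$ be the site reached by the highest-ranked bond leaving $\{x_1,\dots,x_k\}$. This is invasion percolation.\cite{wil83} Let $x^*=x_{\tau_x}$ be the first vacant site in the sequence, and define
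\begin{equation}\label{ell}
\ell_x(F)=\av{F(\eta^{+x^*})-F(\eta)},
\end{equation}
where $\eta^{+z}$ has an ion added at $z$, and the average is conditioned on $\Lambda$ not being full.

The point of this rule is that the vacancies found from the two ends of a bond $e$ either coincide or are joined by occupied sites and by bonds at least as fast as $e$. A path argument of the type used in Refs.~\onlinecite{spo95,qua06} then never has to cross a higher barrier (Appendix A).

\section{Does the master curve survive site-energy disorder?}

Now put $J=0$. Let the $\epsilon_x$ be independent and identically distributed, and let $r_{xy}=r(\epsilon_x,\epsilon_y)$. This is the Fermi lattice gas, with mean occupations $p_x=1/(1+e^{\epsilon_x})$. Define
\begin{equation}
\chi_x=p_x(1-p_x),\qquad \kappa_e=p_x(1-p_y)r_{xy},\qquad
\chi=\E\,\chi_x,\qquad \kappa=\exp\E\ln\kappa_e .
\end{equation}

The barriers are taken to be independent of each other and of the site energies, with a common density $w>0$ on $(0,\infty)$ and distribution function $W$. We assume that $\ln w$ is Lipschitz on $[\delta,\infty)$ for every $\delta>0$. Examples are the exponential, gamma, log-normal, half-Cauchy and $(1+E)^{-a}$ distributions. The percolation barrier $E_c$ is defined by setting $W(E_c)$ equal to the bond percolation threshold.

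\medskip\noindent{\bf Theorem 2.} {\it Let $d=2$ or $3$, and let $s_\beta\le\exp[-\beta E_c+o(\beta)]$. Then
\begin{equation}\label{thm2}
\frac{\sigma(s)}{\kappa\,\sigma_0(\chi s/\kappa)}\longrightarrow1\qquad(\beta\to\infty),
\end{equation}
uniformly for $0<s\le s_\beta$ and for $s=i\omega$ with $0<\omega\le s_\beta$. The convergence is also uniform over all site-energy distributions and jump rules obeying Eq.~(\ref{h}) with a given $h$.}
\medskip

The frequency range includes the dc limit and every window in which $|\sigma|/\sigma_{dc}$ stays bounded (Appendix D). In such a window Eq.~(\ref{thm2}) also holds for the real parts, because these are at least $\sigma_{dc}$. Consequently, {\it the Fermi lattice gas has a limiting master curve if and only if the RBM has one, and the two curves are identical.} Site energies and filling only multiply conductivities by $\kappa$ and frequencies by $\kappa/\chi$.

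As an example, take saddle energies that are independent of the site energies, so that $r_{xy}=e^{\epsilon_x}$. Then $\kappa=\exp[2\,\E\ln(1-p_x)]$, the squared geometric mean of the vacancy probability. A geometric mean is what critical-path arguments suggest,\cite{tyc89,led89} since $\kappa_e$ acts as a small shift of a barrier. At infinite frequency the arithmetic mean $\E\kappa_e$ appears instead, so some restriction on the frequency is necessary.

The proof has three steps. First, almost all dissipation occurs on bonds whose two ends lie in large clusters of much faster bonds, or at sites that belong to large fast clusters (Appendix B). Second, these clusters act as reservoirs in local equilibrium, which makes the mean-field network exact (Appendix C). Third, the remaining site disorder averages out (Appendix D). No scaling hypothesis or critical exponent is assumed.

\section{What does the onset frequency measure?}

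The Almond-West estimate\cite{alm83} takes the density of mobile ions to be proportional to $\sigma_{dc}/\omega^*$, where $\omega^*$ marks the onset of dispersion. Reference~\onlinecite{dyr09} argued that this overestimates the density when the jump rates are widely spread. The argument can now be made rigorous for interacting ions.

Define the onset by $|\sigma(i\omega^*)|=2\sigma_{dc}$. Take $d$ and the barriers as in Theorem 2, and any interactions covered by Theorem 1 with bounded $\chi_+$. Then $\omega^*$ lies in the range of Theorem 2 by Appendix D. Equations (\ref{mod}) and (\ref{thm1}), together with Lemma B1, give
\begin{equation}
\sigma_{dc}/\omega^*\ge C^{-1}\sigma_0(\omega^*)/\omega^*\longrightarrow\infty .
\end{equation}
The estimate thus diverges, although no site holds more than one ion. For the Fermi lattice gas, Eq.~(\ref{thm2}) shows what the ratio of conductivity to frequency contains: it is the RBM value multiplied by the equilibrium occupation variance $\chi$.

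\section{Concluding remarks}

When barrier disorder dominates, the RBM gives the exact spectrum of a many-ion system with exclusion and random site energies. With short-range interactions it gives the spectrum up to bounded factors.

Several things are not proved here. The theorems transfer the scaling properties of the RBM, but do not establish TTS for the RBM itself. They do not cover unscreened Coulomb forces, or cooling at fixed site energies, for which $h$ grows like $\beta$ as in Ref.~\onlinecite{loh26}. Box and Gaussian barrier distributions are covered by Theorem 1 only. Whether Eq.~(\ref{thm2}) extends to $J\ne0$ with suitable $\kappa$ and $\chi$ is a natural next question.

\appendix

\section{Insertion at the first vacancy and proof of Theorem 1}

Constants $C$ depend only on $d$ and $h$, and in later appendices also on $w$. We write $\|F\|=\av{F^2}^{1/2}$, and $|e-f|$ for the lattice distance between two bonds.

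Changing one occupation number changes $\mu$ by at most a factor $e^h$. Hence any $k$ given sites are all occupied with probability at most $\rho^k$, where $\rho=1/(1+e^{-h})$. The conditioning in Eq.~(\ref{ell}) contributes a common factor that is bounded and tends to one as $L\to\infty$. We leave this factor implicit.

\medskip\noindent{\bf Lemma A.} {\it Let $\gamma=\rho^{1/7}$ and $a_f=[c_f\cE_f(F)]^{1/2}$. Then $|\ell_x(P)-X_x|\le C$, and
\begin{equation}\label{A1}
c_e^{1/2}|\nabla_e\ell(F)|\le C\sum_f\gamma^{|e-f|}a_f,
\qquad\text{so that}\qquad\sum_ec_e[\nabla_e\ell(F)]^2\le C\,\cE(F).
\end{equation}
For $e=xy$, the configurations with $\max(\tau_x,\tau_y)>R$ contribute at most $\gamma^R$ times the first bound. Moreover, for every $G$,
\begin{equation}\label{A2}
\sum_x\ell_x(G)^2\le C\Var G .
\end{equation}}

\noindent{\it Proof.} The first claim holds because $\ell_x(P)$ is the mean of $X_{x^*}$, while $|x^*-x|<\tau_x$ and $\mu(\tau_x=k)\le\rho^{k-1}$.

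Let $\cC$ be the cluster containing $e$ that is formed by bonds ranked at least as high as $e$. Invasion from either $x$ or $y$ first exhausts $\cC$, using only its bonds, and the two sequences coincide afterwards. So either $x^*=y^*$, which contributes nothing to $\nabla_e\ell(F)$, or both sites lie in $\cC$.

In the second case fix $\tau_x=k$ and $\tau_y=k'$, and put $n=\max(k,k')$. Follow the invasion tree from $y^*$ back to $y$, cross $e$, follow the other tree to $x^*$, and erase loops. This gives a path $y^*=z_0,\dots,z_m=x^*$ that is determined by $k$ and $k'$. Its interior sites are occupied, and its bonds $f$ satisfy $c_f\ge c_e$ and $|e-f|\le n$.

Let $\xi^j$ be $\eta$ with ions added at both $x^*$ and $y^*$ and the ion at $z_j$ then removed. We have $\xi^0=\eta^{+x^*}$ and $\xi^m=\eta^{+y^*}$, and successive $\xi^j$ differ by one jump. Each map $\eta\mapsto\xi^j$ is injective and alters at most three sites. By the Cauchy-Schwarz inequality, the pair $(k,k')$ contributes at most
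\[
C\rho^{n/2}\sum_{f:\ c_f\ge c_e,\ |e-f|\le n}\cE_f(F)^{1/2}
\]
to $|\nabla_e\ell(F)|$. There are fewer than $2n$ pairs for each $n$, and $n\rho^{n/2}\le C\gamma^{3n}$. Summing over $n$ gives the first bound in Eq.~(\ref{A1}) and the statement about $R$. The second bound follows because $\gamma^{|e-f|}$ has bounded row and column sums.

For Eq.~(\ref{A2}), write $\ell_x(G)=\sum_k\av{u_{x,k}G}$, where
\[
u_{x,k}=\eta_{x_1}\cdots\eta_{x_{k-1}}v_{x_k},\qquad
v_z=\eta_z\exp\Big(\epsilon_z+\sum_{z'}J_{zz'}\eta_{z'}\Big)-(1-\eta_z).
\]
The $k$th term is the part of Eq.~(\ref{ell}) with $\tau_x=k$; in particular $\av{u_{x,k}}=0$. Taking $G=u_{x',k'}$, and assuming by symmetry that $k\ge k'$, we find
\[
|\av{u_{x,k}u_{x',k'}}|\le C\rho^{\max(k,k')}\Big(1_{\{|x-x'|\le k+k'\}}+|J_{x_kx'_{k'}}|\Big).
\]
A given site equals $x'_{k'}$ for at most $Ck'^d$ starting points $x'$. The sum over $x',k,k'$ is therefore bounded. The covariance matrix of the functions $\sum_ku_{x,k}$ thus has bounded operator norm, which implies Eq.~(\ref{A2}). $\Box$

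\medskip\noindent{\it Proof of the lower bound in Theorem 1.} Let $F$ be the minimizer in Eq.~(\ref{var}). Write $\Sigma_0[Y]$ for $\Sigma_0$ with $X$ replaced by $Y$; it is a nonnegative quadratic form in $Y$. The trial potential $\phi=\ell(F)$ and Lemma A give $\Sigma_0[\ell(P)]\le C\Sigma$.

For the bounded function $Y=X-\ell(P)$, choose $\phi_x=0$ if $x$ touches a bond with $c_e\ge s$, and $\phi_x=Y_x$ otherwise. This gives $\Sigma_0[Y]\le C\sum_e\min(c_e,s)$. Hence
\begin{equation}\label{A3}
\Sigma_0\le C\Sigma+C\sum_e\min(c_e,s).
\end{equation}

To bound the last sum, define $\ell_e(G)=\av{\eta_x(1-\eta_y)[G(\eta^{xy})-G(\eta)]}=\av{u_eG}$, where
\[
u_e=\eta_y(1-\eta_x)e^{H(\eta)-H(\eta^{xy})}-\eta_x(1-\eta_y).
\]
The covariance $\av{u_eu_f}=\ell_e(u_f)$ is bounded for touching bonds. For other pairs its modulus is at most $C\sum_{z\in e,z'\in f}|J_{zz'}|$. As before, it follows that $\sum_e\ell_e(G)^2\le C\Var G$.

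We also have $\ell_e(F)^2\le C\cE_e(F)$, and $|\ell_e(P)|\ge1/C$ for a bond along the field. For such a bond,
\[
\min(c_e,s)\le C\big[c_e\ell_e(F)^2+s\,\ell_e(P-F)^2\big].
\]
Summing over these bonds gives at most $C\Sigma$. Summing also over the field directions and using Eq.~(\ref{A3}) completes the proof. $\Box$

\section{Where a strongly disordered network dissipates}

From here on the assumptions of Theorem 2 apply, with real $s\le s_\beta$. By cubic symmetry one field direction suffices. Consider a network with conductances $g_e$ and capacitances $b_x$,
\begin{equation}
\SN=\min_\phi\Big[\sum_eg_e(\nabla_e\phi)^2+s\sum_xb_x\psi_x^2\Big],\qquad\psi=X-\phi .
\end{equation}
We require $g_e/c_e$ and $b_x$ to lie in $[1/C,C]$ and to be functions of the site energies. In Lemmas B1, B2 and B4, $g_e/c_e$ may also depend on $E_e$.

Bonds and sites are both called elements, and a site is regarded as a conductance $sb_x$. Let $D_i$ be the term belonging to element $i$ at the minimum, and let $D_\Gamma$ be the sum of $D_i$ over a set $\Gamma$. The currents $\theta_e=g_e\nabla_e\phi$ and $j_x=sb_x\psi_x$ obey Kirchhoff's law,
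\begin{equation}\label{kir}
\sum_e\theta_e\nabla_e\xi=\sum_xj_x\xi_x\quad\text{for all }\xi,
\qquad\text{whence}\qquad\SN=\sum_xj_xX_x .
\end{equation}

Put $\Sb=\E\SN$. For all these networks $\Sb$ is within a constant factor of $\E\Sigma_0(s)$. The symbol $o(1)$ refers to $L\to\infty$ followed by $\beta\to\infty$, uniformly in $s$ and in the network.

\medskip\noindent{\bf Lemma B1.} {\it $s|\Lambda|=o(1)\Sb$.}

\noindent{\it Proof.} Fix $E'<E_c$ and keep only the bonds with $E_e\le E'$. For these $c_e/s\to\infty$. A cluster $\cC$ of bounded size then contributes $s(1-o(1))\sum_{x\in\cC}(X_x-\bar X)^2$ to $\Sigma_0$, where $\bar X$ is the mean over $\cC$. Summed over the field directions, the sum of squares is at least $|\cC|(|\cC|^{2/d}/C-C)$. Letting the size bound grow, we obtain
\[
\liminf\,\Sb/(s|\Lambda|)\ge C^{-1}\E|\cC_0(E')|^{2/d}-C,
\]
where $\cC_0$ is the cluster of the origin in the infinite lattice.

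Aizenman and Barsky\cite{aiz87} proved that $\E[1-e^{-t|\cC_0(E_c)|}]\ge{\rm const}\times t^{1/2}$ for small $t>0$. Since $1-e^{-u}\le u^{2/3}$, this implies $\E|\cC_0(E_c)|^{2/3}=\infty$. Now let $E'\uparrow E_c$, and use monotone convergence and $d\le3$. $\Box$

\medskip\noindent{\bf Lemma B2.} {\it Suppose that two networks differ only on a set $\Gamma$ of elements, by factors of at most $\Theta$. Let $\xi=\phi-\phi'$ and $Q(\xi)=\sum_eg_e(\nabla_e\xi)^2+s\sum_xb_x\xi_x^2$. Then $Q(\xi)\le\Theta D'_\Gamma$ and $D_\Gamma\le4\Theta D'_\Gamma$.}

\noindent{\it Proof.} Subtract the two versions of Eq.~(\ref{kir}), with this $\xi$, and apply the Cauchy-Schwarz inequality. This gives $Q(\xi)\le\sum_{i\in\Gamma}D_i'\,(g_i-g_i')^2/(g_ig_i')\le\Theta D'_\Gamma$, where $g_i$ is the conductance of element $i$. The triangle inequality gives $D_\Gamma^{1/2}\le Q(\xi)^{1/2}+(\Theta D'_\Gamma)^{1/2}$. $\Box$

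\medskip\noindent{\bf Lemma B3.} {\it Let $i$ be an element and $f\ne i$ a bond. Let $I\subset[\delta/2,\infty)$ be an interval of length at most $l$, which may depend on all the disorder except $E_f$. Then $\E[D_i\,1_{\{E_f\in I\}}]\le C_\delta\,l\,\E D_i$.}

\noindent{\it Proof.} Fix everything except $E_f$. Changing $g_f$ is a rank-one perturbation, so $\phi$ moves along a fixed vector by an amount proportional to $g_f/(1+R_fg_f)$, with $R_f>0$ independent of $g_f$. The voltage across $i$ is therefore monotone in $E_f$.

It follows that, for any $E$, the inequality $D_i(E')\ge D_i(E)$ holds either for all $E'<E$ or for all $E'>E$. Hence $D_i(E)$ is at most the average of $D_i$ over $E_f$, divided by $\min[W(E),1-W(E)]$.

If $\ln w$ has Lipschitz constant $\lambda$ on $[\delta/2,\infty)$, then $1-W\ge w/\lambda$ there. So $w/\min(W,1-W)$ is bounded on this half-line, and integration over $I$ gives the claim. $\Box$

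\medskip\noindent{\bf Lemma B4.} {\it There is a $\delta>0$ with $2\delta<E_c$ such that $\E\sum_{e:E_e\le\delta}D_e=o(1)\Sb$.}

\noindent{\it Proof.} Let $n=\lceil\beta^2\rceil$, and let $\cC$ be the cluster of $e$ formed by barriers at most $2\delta$.

Suppose first that $\cC$ has fewer than $n$ bonds. Apply Kirchhoff's law to the sites of $\cC$ whose potential exceeds a level between the potentials of the two ends of $e$. All bonds of $\cC$ leaving this set carry current in the same direction. So $|\theta_e|$ is at most the sum of the absolute currents in the at most $Cn$ other elements attached to $\cC$. These have conductances at most $Ce^{-2\beta\delta}$. Thus $D_e$ is at most $Cne^{-\beta\delta}$ times the dissipation within distance $n$ of $e$. The total over all such $e$ is at most $Cn^{d+1}e^{-\beta\delta}\SN$.

Otherwise $e$ belongs to a connected set $\Gamma$ of exactly $n$ bonds with barriers at most $2\delta$. There are at most $C_0^n$ candidates for $\Gamma$, with $C_0$ depending only on $d$. Let $E_m$ be the median barrier, and choose $\delta$ so small that $2\delta<\min(E_c,E_m)$ and $4C_0W(2\delta)\le1$.

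By Lemma B2, $D_e\le Ce^{\beta E_m}D'_\Gamma$ for every reassignment of the barriers of $\Gamma$ within $[0,E_m]$. These reassignments have total probability $2^{-n}$. Averaging over them gives
\[
\E\big[D_e\,1_{\{E_f\le2\delta\ \text{on}\ \Gamma\}}\big]\le Ce^{\beta E_m}[2W(2\delta)]^n\,\E D_\Gamma .
\]
The sum over $\Gamma$ and $e$ is at most $Ce^{\beta E_m}2^{-n}n^d\,\Sb=o(1)\Sb$. $\Box$

\medskip
Fix this $\delta$, a large integer $R$ and a large number $K$. Constants $C_R$ may depend on $R$, but not on $K$.

A site is called {\it good} if its cluster of bonds with $c_f\ge Ks$ has at least $R$ sites. A bond $e=xy$ is called {\it good} if two conditions hold: the clusters of $x$ and $y$ formed by bonds with $c_f\ge Kc_e$ each have at least $R$ sites, and the sets of the first $R$ sites invaded from $x$ and from $y$ are disjoint. All other elements are {\it bad}. These notions depend only on the barriers.

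\medskip\noindent{\bf Lemma B5.} {\it $\E D_{\rm bad}\le[C_R/K+o(1)]\,\Sb$.}

\noindent{\it Proof.} Write $D_{\rm near}$ for the dissipation within distance $2R$ of the element under consideration. Its sum over all elements is at most $C_R\SN$.

Consider a bad site $x$, with cluster $\cC$. The cases in which some bond within distance $R$ has $c_f\in[s/K,Ks]$ contribute $o(1)\Sb$, by Lemma B3 with $l=2\ln K/\beta$. In the other cases all bonds leaving $\cC$ have $c_f<s/K$, so
\[
\Big(\sum_{z\in\cC}j_z\Big)^2\le C_R\frac{s}{K}D_{\rm near},\qquad
(\psi_x-\psi_z)^2\le C_R\Big(1+\frac{D_{\rm near}}{Ks}\Big)\quad(z\in\cC).
\]
Together these give $D_x\le C_R(s+D_{\rm near}/K)$. Lemma B1 disposes of the term $s$.

For a bad bond $e=xy$ there are five cases.

(i) If $E_e\le\delta$, use Lemma B4.

(ii) If $c_e\le Ks$, use $D_e\le C(c_e/s)(s+D_x+D_y)$. For $c_e<s/K$ this gains a factor $1/K$. For $c_e\in[s/K,Ks]$ the total is $o(1)\Sb$, by Lemma B1 and by Lemma B3 with $f=e$ and $i=x,y$.

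(iii) If $E_e>\delta$ and another bond within distance $R$ has $c_f\in[c_e/K,Kc_e]$, use Lemma B3 with $i=e$.

(iv) If $x$ and $y$ are joined by at most $2R$ bonds with $c_f\ge Kc_e$, adding the voltages along this path gives $D_e\le C_RD_{\rm near}/K$.

(v) Otherwise one end of $e$ lies in a cluster of bonds with $c_f\ge Kc_e$ that has fewer than $R$ sites and does not contain the other end. By Kirchhoff's law, $\theta_e$ is a signed sum of at most $C_R$ currents in elements of conductance at most $Cc_e/K$. Again $D_e\le C_RD_{\rm near}/K$. $\Box$

\section{Exactness of the mean-field network}

Take $g_e=c_e\kappa_e$ and $b_x=\chi_x$. Linear trial functions in Eq.~(\ref{var}) give $\Sigma\le\SN$. We prove that $\E\Sigma/\Sb\to1$.

\subsection{Three estimates for finite sets}

Let $N_U$ be the number of ions in a set $U$, and suppose $U$ has at most $C_R$ sites and is spanned by a tree $\mathcal T$. Jumps on $\mathcal T$ connect all configurations of $U$ with the same $N_U$, and these have comparable weights. Therefore
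\begin{equation}\label{poi}
\|F-\av{F\,|\,N_U,\eta_{U^c}}\|\le C_R\sum_{f\in\mathcal T}\cE_f(F)^{1/2}.
\end{equation}

Next, suppose that on an event $\mathcal O$ some rule, possibly random, selects a vacant site $z$ in a set $U$ of any size. The Cauchy-Schwarz inequality gives
\begin{equation}\label{ins}
\av{1_{\mathcal O}\,|G(\eta^{+z})|}\le C\,[\,|U|\,\mu(\mathcal O)]^{1/2}\,\|G\| .
\end{equation}

Finally, for a set $A$ of $n$ sites put $Z=\sum_{z\in A}p_z(1-\eta_z)$ and $Z'=\sum_{z\in A}(1-p_z)\eta_z$. Both have mean $V_A=\sum_{z\in A}\chi_z$, and $Z'-Z=N_A-\av{N_A}$. Unless $A$ is full, add an ion at a vacant $z\in A$ chosen with probability $p_z/Z$. The resulting mean change of $G$ is $\ell_A(G)=\av{u_AG}$, where
\[
u_A=\sum_{z\in A}\frac{(1-p_z)\eta_z}{Z+p_z}-1_{\{Z>0\}} .
\]
For $Z\ge V_A/2$ we have $u_A=(Z'-Z)/Z+O(1/n)$. The complementary event has probability exponentially small in $n$, and always $|u_A|\le Cn$. Fourth moments give $\|(Z'-Z)(Z-V_A)\|\le Cn$. Hence
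\begin{equation}\label{fis}
\|u_A\|\le(1+Cn^{-1/2})\,V_A^{-1/2}.
\end{equation}

Let $\pi_A$ be the distribution of $N_A$. Since the rule adds exactly one ion,
\[
\av{u_A\,|\,N_A=m}=\pi_A(m-1)/\pi_A(m)-1_{\{m<n\}} .
\]
For $x\in A$ and $A'=A\setminus\{x\}$ we have $\pi_A(m)=(1-p_x)\pi_{A'}(m)+p_x\pi_{A'}(m-1)$. So $\pi_A(m)/\pi_{A'}(m)\le1+|\av{u_{A'}|N_{A'}=m}|$ for $m<n$. Equation (\ref{fis}), applied to $A'$, now yields
\begin{equation}\label{rat}
\sum_{m<n}\pi_A(m)^2/\pi_{A'}(m)\le1+Cn^{-1/2}.
\end{equation}

\subsection{The lower bound}

Let $F$ be the minimizer in Eq.~(\ref{var}) and $G=P-F$. Equation (\ref{kir}) with $\xi=\ell(F)$ gives
\begin{equation}\label{id}
\SN=\sum_xj_x[X_x-\ell_x(P)]+\sum_e\theta_e\nabla_e\ell(F)+\sum_xj_x\ell_x(G).
\end{equation}
By Lemma A, the first sum is at most $C(s|\Lambda|\SN)^{1/2}$. The bad elements in the other two sums contribute at most $C(D_{\rm bad}\Sigma)^{1/2}$. Below, $\alpha$ denotes any quantity of the form $CR^{-1/2}+C_RK^{-1/2}$.

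\medskip\noindent{\it Good bonds.} For a good bond $e=xy$, let $A$ and $B$ be the first $R$ sites invaded from $x$ and $y$. Let $\bar F$ be the conditional average of $F$ given $N_A$, $N_B$ and the occupations outside $A\cup B$. Applying Eq.~(\ref{poi}) to the two invasion trees gives
\[
c_e^{1/2}\|F-\bar F\|\le C_RK^{-1/2}\sum_{|e-f|\le R}a_f .
\]
Put $\Delta(m,m')=\bar F(m+1,m')-\bar F(m,m'+1)$, suppressing the outside occupations. Then
\[
\cE_e(\bar F)=\kappa_e\av{\Delta(N_{A\setminus x},N_{B\setminus y})^2},\qquad
\cE_e(\bar F)^{1/2}\le\cE_e(F)^{1/2}+C\|F-\bar F\| .
\]

Consider the part of $\ell_x(F)-\ell_y(F)$ coming from configurations in which neither $A$ nor $B$ is full. There $x^*\in A$ and $y^*\in B$. By Eq.~(\ref{ins}), replacing $F$ by $\bar F$ changes this part by at most $C_R\|F-\bar F\|$, and turns it into
\[
\av{1_{\{N_A<R,\,N_B<R\}}\Delta(N_A,N_B)} .
\]
By the Cauchy-Schwarz inequality and Eq.~(\ref{rat}), its modulus is at most $(1+CR^{-1/2})[\cE_e(\bar F)/\kappa_e]^{1/2}$. The remaining configurations have $\max(\tau_x,\tau_y)>R$ and are covered by Lemma A. Thus
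\[
g_e^{1/2}|\nabla_e\ell(F)|\le(1+CR^{-1/2})a_e+C_RK^{-1/2}\!\!\sum_{|e-f|\le R}\!\!a_f+C\gamma^R\sum_f\gamma^{|e-f|}a_f .
\]
The good bonds therefore contribute at most $(1+\alpha)[D_{\rm bonds}\,\cE(F)]^{1/2}$ to Eq.~(\ref{id}).

\medskip\noindent{\it Good sites.} Partition the good sites into blocks $A$ with between $R$ and $(2d+1)R$ sites, each connected by bonds with $c_f\ge Ks$. To do so, root a spanning tree of each cluster and repeatedly cut off a minimal branch having at least $R$ sites. Any remainder is joined to an adjacent block.

The functions $u_A$ are independent and have mean zero, and $(\sum_{x\in A}j_x)^2\le sV_AD_A$, where $D_A$ is the dissipation at the sites of $A$. Equation (\ref{fis}) then gives
\begin{equation}\label{blk}
\sum_A\sum_{x\in A}j_x\,\ell_A(G)\le(1+CR^{-1/2})\,[D_{\rm sites}\,s\Var G]^{1/2}.
\end{equation}

It remains to compare $\ell_x(G)$ with $\ell_A(G)$ for $x\in A$. Suppose first that $A$ is not full and $\tau_x\le R$. Both rules then add one ion to $U=A\cup\{x_1,\dots,x_R\}$, a set connected by bonds with $c_f\ge Ks$. Their difference vanishes on functions of $N_U$ and $\eta_{U^c}$. By Eqs.~(\ref{poi}) and (\ref{ins}), and since $\cE_f(P)\le C$, this part of $\ell_x(G)-\ell_A(G)$ is bounded by $C_R[1+(Ks)^{-1/2}\sum_fa_f]$, with $f$ running over a spanning tree of $U$. Multiplying by $|j_x|\le C(sD_x)^{1/2}$ and summing over $x$ gives at most
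\[
C_R\SN^{1/2}\big[(s|\Lambda|)^{1/2}+K^{-1/2}\cE(F)^{1/2}\big].
\]

Sort the other configurations by $n=\max(\tau_x,R)$. Those with a given $n$ have probability at most $\rho^{n-1}$. They contribute $\av{u'_{x,n}G}$ to $\ell_x(G)-\ell_A(G)$, where $u'_{x,n}$ has mean zero and depends only on sites within distance $Cn$ of $x$. By Eq.~(\ref{ins}), $\|u'_{x,n}\|\le Cn^{1/2}\rho^{n/2}$. Independence at larger distances gives
\[
\Big\|\sum_xj_xu'_{x,n}\Big\|\le Cn^{(d+1)/2}\rho^{n/2}\,(sD_{\rm sites})^{1/2}.
\]
Summed over $n\ge R$, these terms contribute at most $C\gamma^R[D_{\rm sites}\,s\Var G]^{1/2}$.

\medskip\noindent{\it Conclusion.} We have $D_{\rm bonds}+D_{\rm sites}=\SN$ and $\cE(F)+s\Var G=\Sigma$. Collecting the estimates in Eq.~(\ref{id}) therefore gives
\begin{equation}
\SN\le(1+\alpha)(\SN\Sigma)^{1/2}+C(D_{\rm bad}\Sigma)^{1/2}+C_R(s|\Lambda|\SN)^{1/2}.
\end{equation}
Average over the disorder, using the Cauchy-Schwarz inequality and Lemmas B1 and B5. Then let $\beta$, $K$ and $R$ tend to infinity, in this order. The result is $\E\Sigma/\Sb\to1$.

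\section{From the network to the random barrier model}

We remove the site disorder by interpolation. The derivative of $\SN$ with respect to the logarithm of the conductance of element $i$ is $D_i$. It suffices to show that $\ln\Sb$ has derivative $o(1)$ along each path.

\medskip\noindent{\it Capacitances.} Keep $g_e=c_e\kappa_e$ and take $b_x=\chi+t(\chi_x-\chi)$ with $0\le t\le1$. For each $x$, let $\psi'$ be the solution obtained when $\epsilon_x$ is replaced by an independent copy. Since $\psi'_x$ is independent of $\chi_x$,
\[
\frac{d\Sb}{dt}=s\sum_x\E\big[(\chi_x-\chi)(\psi_x^2-\psi_x'^{\,2})\big].
\]
Put $\xi=\psi-\psi'$. If $x$ is good, compare $\xi_x$ with its values at the first $R$ invaded sites and average over these sites. This gives
\[
s\xi_x^2\le C(1/R+R/K)\,Q(\xi)\le C(1/R+R/K)\,D'_\Gamma,
\]
by Lemma B2, where $\Gamma$ consists of $x$ and its bonds. If $x$ is bad, then $s\xi_x^2\le C(D_x+D'_x)$. Lemma B5 and the Cauchy-Schwarz inequality now give
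\[
|d\Sb/dt|\le C\,[1/R+C_R/K+o(1)]^{1/2}\,\Sb .
\]
As $K$ and $R$ are arbitrary, the derivative is $o(1)\Sb$.

\medskip\noindent{\it Conductances.} Now let $b_x=\chi$. The variables $m_e=\ln(\kappa_e/\kappa)$ are bounded and have mean zero. Choose a smooth function $\zeta$ with values in $[0,1]$, equal to $0$ on $[0,\delta/2]$ and to $1$ on $[\delta,\infty)$. Set
\[
g_e=\kappa c_e\exp\big\{m_e[\,t\zeta(E_e)+t'(1-\zeta(E_e))]\big\}.
\]
Starting from $t=t'=1$, first lower $t'$ to zero. The derivative is $o(1)\Sb$ by Lemma B4.

Then lower $t$ to zero. The derivative is now $\sum_e\E[m_e\zeta(E_e)D_e]$, and the conductances are $g_f=\kappa\exp(-\beta\tilde E_f)$ with $\tilde E_f=E_f-tm_f\zeta(E_f)/\beta$. Given the site energies, the $\tilde E_f$ are independent. Their densities are $w\,[1+O(1/\beta)]$ uniformly on $(0,\infty)$, by the Lipschitz assumption. Also $\zeta(E_e)=\zeta(\tilde E_e)+O(1/\beta)$.

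The nonnegative quantity $\zeta(\tilde E_e)D_e$ is a function of the $\tilde E_f$ alone. In its average at given site energies, replace the densities of the at most $4d-1$ bonds touching $e=xy$ by $w$. This changes the average by a factor $1+O(1/\beta)$. The result no longer depends on $\epsilon_x$ or $\epsilon_y$, so its product with $m_e$ has mean zero. The derivative is thus $O(1/\beta)\Sb$.

The final network has $g_e=\kappa c_e$ and $b_x=\chi$, so $\SN=\kappa\Sigma_0(\chi s/\kappa)$. Together with Appendix C, this proves Eq.~(\ref{thm2}) for real $s$.

\medskip\noindent{\it Real frequencies.} Take any sequence with $\beta\to\infty$ and $0<\omega\le s_\beta$. By the spectral representation in Eq.~(\ref{var}), the functions
\[
z\longmapsto\big[\sigma(\omega z)-\kappa\sigma_0(\chi\omega z/\kappa)\big]/\sigma(\omega)
\]
are analytic and locally uniformly bounded off the negative real axis. They tend to zero for $0<z\le1$, and hence at $z=i$ by Vitali's theorem. Since $|\sigma(i\omega)|\ge\sigma(\omega)/\sqrt2$, Theorem 2 follows. $\Box$

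\medskip\noindent{\it Extent of the frequency range.} Fix $E'<E_c$. Choose $\phi$ constant on each cluster of barriers at most $E'$, and equal to $X$ at one of its sites. Below threshold the cluster diameter has finite moments.\cite{aiz87} Hence $\sigma_0(s)\le C(E')(e^{-\beta E'}+s)$, and so $\sigma_0(0)\le\exp[-\beta E_c+o(\beta)]$.

On the other hand, $c_e(\nabla_e\phi)^2+s(\psi_x^2+\psi_y^2)\ge\min(c_e,s)/3$ for each bond along the field. This gives $\sigma_0(s)\ge C^{-1}\min(s,e^{-\beta\delta})$. Boundedness of $\sigma_0(s)/\sigma_0(0)$ therefore forces $s\le\exp[-\beta E_c+o(\beta)]$. By Theorem 1 and Eq.~(\ref{mod}), the same conclusion holds for $\omega$ whenever $|\sigma(i\omega)|/\sigma_{dc}$ and $\chi_+$ are bounded.

\end{document}
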